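\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\ls}{\lambda^*}
\newcommand{\1}{\mathbf 1}
\newcommand{\ini}{_{\rm in}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title[Front Position and Convergence in a Go-or-Grow Model]{Front position and convergence to the minimal wave in a Go-or-Grow model with a diffusing nutrient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Go-or-Grow system with a consumed, diffusing nutrient, Demircigil showed that the minimal wave speed is the only possible limit of the velocity of the front. We prove that the front does spread at this speed, under a necessary and sufficient condition on the initial data, and we locate it up to a bounded error. For steep data, the delay is $\frac32\log t$, $\frac12\log t$ or $0$, depending on the migratory bias. We also prove that the minimal wave is nonlinearly stable. These results hold for all values of the parameters. When the diffusivity of the nutrient is small, every solution spreading at the minimal speed converges to the minimal wave.
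\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of a cell population that follows a gradient created by its own consumption. The cell density $\rho$ and the nutrient concentration $N$ solve, for $t>0$ and $x\in\R$,
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\rho_t-\rho_{xx}+\chi(a\rho)_x=(1-a)\rho,\qquad a=\1_{N\le\theta},\\
&N_t-DN_{xx}=-\rho N,
\end{aligned}\right.
\end{equation}
with $\chi,D>0$ and $\theta\in(0,1)$. Cells divide above the threshold $\theta$ and migrate at speed $\chi$ below it. We always assume that
\[
0\le\rho\ini\in L^\infty(\R),\quad \rho\ini\not\equiv0,\qquad 0\le N\ini\le1,\quad N\ini(+\infty)=1,
\]
and we define the position of the front by
\[
\bar x(t):=\sup\{x:N(t,x)\le\theta\}.
\]

The model was proposed in \cite{Co} for \textit{Dictyostelium} cells under hypoxia, and was analyzed by Demircigil \cite{De}. There the drift carries a factor $\operatorname{sign}(N_x)$, but the long-time analysis assumes that $N$ is increasing in space at all times, which reduces the model to \eqref{sys}. Our results therefore cover the solutions considered in \cite[Section 5]{De}. For \eqref{sys} itself, global solutions exist for all the above data and we need no monotonicity.

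By \cite[Theorem 3.1]{De}, the minimal speed of traveling waves is
\[
\s^*=\ls+\frac1{\ls}>\chi,\qquad \ls:=\min\{1,1/\chi\}.
\]
The wave $(\rho^*,N^*)$ of speed $\s^*$ with $N^*$ increasing, $N^*(0)=\theta$ and $N^*(+\infty)=1$ is unique. It satisfies $\rho^*=AP$ for a constant $A>0$, where $P=1$ on $\R_-$ and, for $z\ge0$,
\[
P(z)=e^{-\chi z}\quad\text{if }\chi\ge1,\qquad P(z)=(1+(1-\chi)z)e^{-z}\quad\text{if }\chi\le1.
\]
For the Cauchy problem, \cite[Theorems 5.1 and 5.2]{De} give
\begin{equation}\label{weak}
\liminf_{t\to\infty}\dot{\bar x}(t)\le\s^*\le\limsup_{t\to\infty}\dot{\bar x}(t),
\end{equation}
provided that $\dot{\bar x}$ is bounded and, for the first inequality, that $\rho\ini\le C\rho^*$. This does not determine the limit of $\bar x(t)/t$. The convergence of $\dot{\bar x}$ and of the profile is left open in \cite{De}, and we know of no later improvement of \eqref{weak}. The main obstacle is that \eqref{sys} has no comparison principle.

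Much more is known for scalar models with the same minimal speed. Bramson \cite{Br} located the front of the F/KPP equation; see \cite{HNRR,NRR} for PDE proofs. The three delays $\frac32\log t$, $\frac12\log t$ and $0$ appear for the Burgers--F/KPP equation and its relatives \cite{AHR1,AHR2}, and for a free-boundary problem \cite{BBD}, for which sharp conditions on the data are given in \cite{BPT}. Go-or-Grow models in which the switch depends on the cells alone are treated in \cite{DT} and in the subsequent work described in the introduction of \cite{De}. Without a comparison principle, Bramson's delay is known, for instance, for quadratic autocatalysis \cite{CQ} and for the nonlocal F/KPP equation \cite{BHR}. These two models have no drift and their fronts are pulled.

\section*{Results and Strategies of Proof}

In Section \ref{S2}, we introduce the averaged density $w=(1+\chi\partial_x)^{-1}\rho$. This change of unknown was used by Berestycki, Brunet and Derrida \cite[Section 4.2]{BBD} for their free-boundary problem. We observe that it turns both the migration and the arrest of division into a single loss term, whatever the nutrient does. A uniform bound on $\rho$ follows.

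In Section \ref{S3}, we show that $\bar x(t)/t\to\s^*$ if and only if
\begin{equation}\label{H1}
\int_0^\infty e^{\lambda x}\rho\ini\,dx<\infty\quad\text{for every }\lambda<\ls.\tag{H1}
\end{equation}
In that case $\bar x$ stays at a bounded distance from an F/KPP front. Under the stronger condition
\begin{equation}\label{H2}
\int_0^\infty xe^{x}\rho\ini\,dx<\infty\ \text{ if }\chi<1,\qquad \int_0^\infty e^{x/\chi}\rho\ini\,dx<\infty\ \text{ if }\chi\ge1,\tag{H2}
\end{equation}
this gives, for every $D$ and $\theta$,
\begin{equation}\label{log}
\bar x(t)=\s^*t-r_\chi\log t+O(1),\qquad
r_\chi=\begin{cases}3/2&\text{if }\chi<1,\\1/2&\text{if }\chi=1,\\0&\text{if }\chi>1.\end{cases}
\end{equation}

We say that a solution \emph{converges to the minimal wave} if $\bar x$ is $C^1$ for large times, $\dot{\bar x}(t)\to\s^*$, and
\[
(\rho,N)(t,\bar x(t)+\cdot)\longrightarrow(\rho^*,N^*)
\]
uniformly on every half-line $[z_1,+\infty)$. In Section \ref{S4}, we prove this for all data satisfying \eqref{H1}, when $D\le D_0(\chi,\theta)$. Under \eqref{H2}, the term $O(1)$ in \eqref{log} then has a limit. As in epidemic models (see, e.g., \cite{DN}), we integrate the density in time. The oscillation of this integral along the interface controls the distance to a wave, and the nutrient equation shows that this oscillation is at most $CD^{1/4}$ times itself.

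In Section \ref{S5}, we return to arbitrary $D$ and prove that the minimal wave is stable and attracts nearby solutions, up to a shift.

Two questions remain open. We do not prove convergence of the profile when $D>D_0$ and the data are far from the wave. Nor do we prove that the monotonicity of $N$ persists, so that for the model with the factor $\operatorname{sign}(N_x)$ it remains a hypothesis, as in \cite{De}.

\section{The Averaged Density}\label{S2}

From now on, $\s=\s^*$, $\bar D=\max\{D,1\}$, $\kappa=\ls/(2\bar D)$, and $H_\tau$ is the kernel of $e^{\tau\partial_{xx}}$. For heat equations with bounded measurable lower-order coefficients, and for their adjoints, we use the Harnack inequality, the interior H\"older estimates, and the two-sided Gaussian bounds on the fundamental solution over bounded time intervals \cite{Ar}. Their constants depend only on the bounds on the coefficients.

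A solution of \eqref{sys} is a mild solution that is bounded on each strip $[0,T]\times\R$. It satisfies $\rho>0$ and $0<N\le1$ for $t>0$. To construct one, replace $a$ by a smooth function of $N$ with values in $[0,1]$, and pass to the limit using the estimates just recalled. The weak limit $a$ satisfies
\begin{equation}\label{arel}
\1_{N<\theta}\le a\le\1_{N\le\theta}.
\end{equation}
The set $\{N=\theta\}$ is negligible, because $\rho N=DN_{xx}-N_t=0$ almost everywhere on it. Hence $a=\1_{N\le\theta}$ almost everywhere. Our results hold for every solution, so uniqueness is not needed.

The \emph{average} of $\rho$ is
\[
w(t,x):=\frac1\chi\int_{-\infty}^xe^{-(x-x')/\chi}\rho(t,x')\,dx',\qquad\text{so that}\quad\rho=w+\chi w_x.
\]
Since $\rho_t-\rho_{xx}-\rho=-(1+\chi\partial_x)(a\rho)$, we have
\begin{equation}\label{w}
w_t-w_{xx}=w-a\rho=(1-a)w-\chi aw_x.
\end{equation}
The average $w^*$ of $\rho^*$ equals $A$ on $\R_-$. On $\R_+$ it is of the form $\alpha^*h(z)+O(e^{-z})$, where $\alpha^*>0$ and
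\[
h(z):=ze^{-z}\quad\text{if }\chi\le1,\qquad h(z):=e^{-z/\chi}\quad\text{if }\chi>1.
\]

\begin{lemma}[Local estimates]\label{local}
The following hold, with $C=C(\chi)$ and $c=c(\chi,\delta,r)>0$.
\begin{enumerate}
\item[(i)] $\rho(t+1,x)\le C\int e^{-(x-x')^2/C}w(t,x')\,dx'$.
\item[(ii)] If $w(t,\cdot)\le Q$ and $w(t,x)\ge\delta Q$, then $\rho\ge cQ$ on $[t+1,t+2]\times[x-r,x+r]$.
\item[(iii)] If $\rho\ge k$ on $[t-r,t]\times[x-r,x+r]$, then $N(t,x)\le e^{-kr}+2e^{-r\sqrt{k/D}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use the Gaussian upper bound, write $\rho=w+\chi w_x$ and integrate by parts. For (ii), define $r'$ by $e^{-r'/\chi}=\delta/2$. Then $\int_{x-r'}^x\rho(t,\cdot)\ge\chi\delta Q/2$, and the Gaussian lower bound applies. For (iii), compare $N(t',x')$ with the supersolution
\[
e^{-k(t'-t+r)}+\cosh\big((x'-x)\sqrt{k/D}\big)/\cosh\big(r\sqrt{k/D}\big).\qedhere
\]
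\end{proof}

\begin{prop}[Uniform bound]\label{bound}
There is $K_0=K_0(\chi,\theta,\bar D)$ such that, for $Q\ge K_0$,
\begin{equation}\label{sat}
w(t-2,\cdot)\le Q\ \text{ and }\ w(t,x)\ge Q/2\quad\Longrightarrow\quad N(t,x)<\theta.
\end{equation}
Moreover, $w$ and $\rho$ are bounded on $\R_+\times\R$.
\end{prop}

\begin{proof}
By \eqref{w}, $w(t)\le e^2H_2*w(t-2)$. Hence $w(t-2,x')\ge Q/(4e^2)$ at some point $x'$, with $|x-x'|$ bounded by an absolute constant. Items (ii) and (iii) of Lemma \ref{local} give \eqref{sat}.

Take $Q=\max\{K_0,2e^2\|\rho\ini\|_\infty\}$, so that $w\le Q/2$ for $t\le2$. Suppose that $w\le Q$ up to a time $T\ge2$. By \eqref{w} and \eqref{sat}, $(w-Q/2)_+$ is a subsolution for $\partial_t-\partial_{xx}+\chi\partial_x$ on $[2,T]$, and so it vanishes. Then $w\le Q$ up to time $T+\log2$. By induction $w$ is bounded, and so is $\rho$ by Lemma \ref{local}(i).
\end{proof}

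We shall also need two maximum principles for functions defined for all $t\in\R$.

\begin{lemma}\label{MP}
Let $z=x-\s t$.
\begin{enumerate}
\item[(i)] Suppose that $v_t-v_{xx}+\chi\beta v_x\le0$ and $v\le C(1+|z|)$ in $\{z<z_1\}$, where $0\le\beta\le1$. If $v\le0$ on $\{z=z_1\}$, then $v\le0$ in $\{z<z_1\}$.
\item[(ii)] Suppose that $v_t-Dv_{xx}+bv\le Be^{-\kappa z}$ and $v\le Ce^{-\kappa'z}$ in $\R^2$, where $b\ge0$ is bounded, $B\ge0$ and $0<\kappa'\le\kappa$. Then $v\le Be^{-\kappa z}/\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the supersolutions $\delta e^{-k(x-(\chi+k)t)}$, with $0<k<\s-\chi$, and $Be^{-\kappa z}/\kappa+\delta e^{-\kappa'(x-D\kappa't)}$, respectively. They lie above $v$ for very negative $t$, hence for all $t$. Let $\delta\to0$.
\end{proof}

\section{Speed Selection and Position of the Front}\label{S3}

\begin{thm}[Position of the front]\label{T1}
Let $\chi,D>0$ and $\theta\in(0,1)$. If \eqref{H1} holds, then
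\[
\bar x(t)=m(t)+O(1),
\]
where $m$ is the F/KPP front position defined below, which satisfies $\dot m(t)\to\s^*$. In particular $\bar x(t)/t\to\s^*$. If \eqref{H2} holds, then so does \eqref{log}. If \eqref{H1} fails, then $\limsup_{t\to\infty}\bar x(t)/t>\s^*$.
\end{thm}

Since $\rho\ini\le C\rho^*$ implies \eqref{H1}, both inequalities in \eqref{weak} are consequences of this theorem.

\subsection{Comparison with an F/KPP Front}

Fix a smooth concave function $f$ on $[0,1]$ with $f(u)=u$ on $[0,\frac12]$ and $f(1)=0$.

\begin{thm}[Bramson \cite{Br}]\label{Bram}
Let $u_t=u_{xx}+f(u)$, with $0\le u\ini\le1$ and $u\ini=1$ on $\R_-$. Suppose that, as $x\to+\infty$, either $x^{-1}\log u\ini\to-\lambda\in(-1,0)$, or $\limsup x^{-1}\log u\ini\le-1$, in which case we set $\lambda=1$. Then there is a function $m$ such that $u(t,m(t)+\cdot)\to U$ uniformly, where $U$ is the decreasing wave of speed $\lambda+1/\lambda$ with $U(0)=\frac12$. Up to $O(1)$, $m(t)$ equals
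\begin{itemize}
\item[--] $2t-\frac32\log t$, if $\int_0^\infty xe^xu\ini<\infty$;
\item[--] $2t-\frac12\log t$, if $u\ini\sim ce^{-x}$ with $c>0$;
\item[--] $(\lambda+1/\lambda)t$, if $u\ini\sim ce^{-\lambda x}$ with $c>0$ and $\lambda<1$.
\end{itemize}
\end{thm}

Assume \eqref{H1}. Let $Q=2\sup w$, and take $u\ini=w\ini/Q$ on $\R_+$. For large $x$ and every $\lambda<\ls$, we have $ce^{-x/\chi}\le w\ini\le C_\lambda e^{-\lambda x}$. Theorem \ref{Bram} thus applies with $\lambda=\ls$, and it defines $m$. By continuous dependence on the data, $m(t+\tau)-m(t)\to\s\tau$ locally uniformly in $\tau$. After a mollification, which changes $m$ by $o(1)$, we may assume that $\dot m\to\s$.

Under \eqref{H2}, we have $\int_\R(1+|x|)e^xw\ini<\infty$ if $\chi<1$, while
\begin{equation}\label{M}
e^{x/\chi}w\ini(x)\nearrow M:=\frac1\chi\int_\R e^{x'/\chi}\rho\ini\,dx'\qquad\text{if }\chi\ge1.
\end{equation}
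Hence $m(t)=\s t-r_\chi\log t+O(1)$ in that case.

\begin{prop}\label{KPP}
Assume \eqref{H1}. There are $c,C,\kappa',z_0>0$ such that, as $t\to\infty$ and uniformly in $z=x-m(t)$,
\begin{gather}
w\le QU(z)+o(1),\qquad\rho\le Ce^{-\kappa'z},\qquad1-N\le Ce^{-\kappa'z}+o(1),\label{up}\\
N\ge(1+\theta)/2\quad\text{and}\quad w\ge cU(z)-o(1)\qquad\text{for }z\ge z_0.\label{low}
\end{gather}
Moreover, $U/h$ has a positive finite limit at $+\infty$.
\end{prop}

\begin{proof}
\textit{Step 1: Upper bounds.} Since $w/Q\le\frac12$, it is a subsolution of the F/KPP equation by \eqref{w}. Hence $w\le Qu$.

Suppose that $u(t,x)=\e<\frac12$, with $t$ large. By the Harnack inequality, $u(t+1,\cdot)\ge c\e$ on $[x-\pi,x+\pi]$. On this interval, $c\e e^{3\tau/4}\cos((x'-x)/2)$ solves the F/KPP equation until it reaches $\frac12$. Thus $u(t+\tau,x)\ge\frac12$ for some $\tau\le C|\log\e|$, and
\[
x\le m(t+\tau)+1\le m(t)+C|\log\e|.
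\]
This gives $u\le Ce^{-\kappa'z}$ for some $\kappa'\in(0,\kappa]$. By Lemma \ref{local}(i), $\rho\le Ce^{-\kappa'z}$ after some time $t_0$.

For $t\le T$, the Gaussian bound gives $\rho\le C_T\min\{1,t^{-1/2}e^{-\kappa x}\}$. Since $(\partial_t-D\partial_{xx})(1-N)\le\rho$, it follows that
\begin{equation}\label{fin}
N(t,x)\to1\quad\text{as }x\to+\infty,\text{ uniformly on bounded time intervals}.
\end{equation}
Taking $t_0$ so large that $\dot m-D\kappa'\ge1$ afterwards, we also get
\[
1-N(t)\le Ce^{-\kappa'z}+H_{D(t-t_0)}*(1-N(t_0)).
\]
The last term tends to $0$ uniformly for $x\ge t$. This proves \eqref{up}. We fix $z_1\ge1$ such that $N\ge(1+\theta)/2$ and $u<\frac12$ for $z\ge z_1$ and large $t$.

\step{Step 2: Lower bound.} The wave satisfies
\[
(\partial_z+1/\ls)(\partial_z+\ls)U=U-f(U),
\]
and the right-hand side is nonnegative, nontrivial, and zero on $\R_+$. Therefore $U'+\ls U=be^{-z/\ls}$ on $\R_+$, with $b>0$. This gives the limit of $U/h$. It also shows that $e^{\ls z}U$ is increasing and concave on $\R_+$, so that $U(z)/U(z+1)$ is strictly increasing there.

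Choose $\Lambda$ strictly between the values of this ratio at $z_1$ and at $z_0:=z_1+1$, and set
\[
v(t,x):=u(t,x)-\Lambda u(t,x+1).
\]
For $t_1$ large, both $v$ and $w$ solve $v_t=v_{xx}+v$ in $\{t>t_1,\ z>z_1\}$, and $v<0$ on $\{z=z_1\}$. By \eqref{fin}, the support of $a\rho$ is bounded from the right for $t\le t_1$. Duhamel's formula for \eqref{w} then gives, for $x\ge0$,
\[
Qu(t_1,x)\le e^{t_1}H_{t_1}*(Q\1_{\R_-}+w\ini)(x)\le w(t_1,x)+Ce^{-x^2/C}.
\]
Since $e^{x/\chi}w(t_1,x)$ is positive and increasing, the right-hand side is at most $Cw(t_1,x)$. The maximum principle yields $w\ge cv$ for $t\ge t_1$ and $z\ge z_1$. Finally, $U(z)-\Lambda U(z+1)\ge cU(z)$ for $z\ge z_0$.
\end{proof}

\subsection{Limit Solutions}

By Proposition \ref{bound} and parabolic regularity, every sequence $t_n\to\infty$ has a subsequence along which $(\rho,N)(t_n+t,m(t_n)+x)$ converges locally uniformly, together with $N_t$ and $N_x$. We call the limit a \emph{limit solution}. It solves \eqref{sys} on $\R^2$, with $a$ as in \eqref{arel}. It satisfies \eqref{up}--\eqref{low} with $z=x-\s t$ and without the terms $o(1)$. The next proposition removes the dependence of the constants on the initial data.

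\begin{prop}\label{lim}
Assume \eqref{H1}. After a translation in $x$, every limit solution satisfies
\begin{gather}
|w-h(z)|\le Ce^{-z}\quad\text{for }z\ge0,\label{La}\\
w+\rho+(1-N)\le C\min\{1,e^{-\kappa z}\},\label{Lb}\\
\rho\ge c(z_1)>0\ \text{ for }z\le z_1,\qquad N\le\theta/2\ \text{ for }z\le-C,\label{Lc}
\end{gather}
where $z_1$ is arbitrary and the constants depend only on $\chi,\theta,\bar D$.
\end{prop}

\begin{proof}
If $Q':=\sup w\ge K_0$, then \eqref{sat} and Lemma \ref{MP}(i) give $(w-Q'/2)_+=0$, which is absurd. Hence $w\le K_0$.

Suppose that $\chi\le1$. In the variables $(t,z)$, the function $v=e^zw$ solves $v_t-v_{zz}=-e^za\rho$. For $z>z_0$ it is caloric, with at most linear growth, uniformly in $t$. Subtract the bounded caloric function with the same values on $\{z=z_0\}$. The odd extension of the difference is caloric in $\R^2$ with linear growth, hence linear. Thus $v=\alpha z+O(1)$, and $\alpha>0$ by \eqref{low}. We translate so that $\alpha=1$. Then $v-z$ is bounded and subcaloric in $\{z>0\}$, so it does not exceed its supremum on $\{z=0\}$. This gives $w\le(z+K_0)e^{-z}$ for $z\ge0$.

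Suppose that $\chi>1$. Then $\s>2$, and
\[
0\le I(t):=\int_0^\infty e^\tau H_\tau*(a\rho)(t-\tau)\,d\tau\le\frac{\|e^za\rho\|_\infty}{\s-2}\,e^{-z}.
\]
By Duhamel's formula, $w+I=\lim_{\tau\to\infty}e^\tau H_\tau*w(t-\tau)\le Ch$. Hence $(w+I)/h$ is a bounded solution on $\R^2$ of a heat equation with constant drift, and so is a constant $\alpha$. Again $\alpha>0$, and we translate so that $\alpha=1$. This gives $w\le h$.

In both cases $w\le C\min\{1,e^{-\kappa z}\}$ with $C=C(\chi,\theta,\bar D)$. Lemmas \ref{local}(i) and \ref{MP}(ii) give \eqref{Lb}, and therefore $a=0$ for $z\ge C$. Now \eqref{La} follows from the maximum principle for $v-z$ in $\{z>C\}$ if $\chi\le1$, and from the bound on $I$ if $\chi>1$.

By \eqref{La}, $w\ge c>0$ on some line $\{z=z_2\}$. By \eqref{w} and Lemma \ref{MP}(i), $w\ge c$ for $z\le z_2$. Items (ii) and (iii) of Lemma \ref{local} give \eqref{Lc}.
\end{proof}

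\begin{proof}[Proof of Theorem \ref{T1}]
Assume \eqref{H1}. By \eqref{low}, $\bar x\le m+z_0$ for large $t$. If $\bar x(t_n)-m(t_n)\to-\infty$ along a sequence $t_n\to\infty$, some limit solution satisfies $N(0,\cdot)\ge\theta$, contradicting \eqref{Lc}. Hence $\bar x=m+O(1)$, and \eqref{log} follows under \eqref{H2}.

Conversely, suppose that $\limsup\bar x(t)/t\le\s$, and let $\s'>\s$. Then $a=0$ for $x>\s't$ and $t\ge t_1$. Comparison with the Dirichlet problem in this region gives
\[
\sup\rho\ge e^{(1-\s'^2/4)\tau}\int_0^\infty e^{\s'(y-1)/2}\big(H_\tau(y-1)-H_\tau(y+1)\big)\rho(t_1,\s't_1+y)\,dy
\]
for all $\tau>0$. Restricting the integral to $[n,n+1]$ and taking $\tau=n/\sqrt{\s'^2-4}$, we obtain
\[
\int_n^{n+1}\rho(t_1,\s't_1+y)\,dy\le C\sqrt n\,e^{-\lambda'n},\qquad\lambda'=\tfrac12\big(\s'-\sqrt{\s'^2-4}\big).
\]
By the Gaussian lower bound, $\rho\ini$ satisfies the same estimate. Since $\lambda'\to\ls$ as $\s'\to\s$, \eqref{H1} holds.
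\end{proof}

\section{Convergence to the Minimal Wave}\label{S4}

\begin{thm}[Convergence for a slowly diffusing nutrient]\label{T2}
For all $\chi>0$ and $\theta\in(0,1)$, there is $D_0>0$ such that, if $0<D\le D_0$, every solution satisfying \eqref{H1} converges to the minimal wave. If \eqref{H2} holds, there is $x_\infty\in\R$ such that
\begin{equation}\label{shift}
\bar x(t)=\s^*t-r_\chi\log t+x_\infty+o(1).
\end{equation}
With $M$ as in \eqref{M},
\begin{equation}\label{xinf}
x_\infty=\log\frac{M}{A\sqrt\pi}\quad\text{if }\chi=1,\qquad x_\infty=\chi\log\frac{(\chi^2-1)M}{\chi^2A}\quad\text{if }\chi>1.
\end{equation}
\end{thm}

The constant $D_0$ does not depend on the data, and \eqref{H1} is necessary by Theorem \ref{T1}. The theorem follows from Propositions \ref{rigid} and \ref{conv} below.

\subsection{Rigidity of Limit Solutions}

\begin{prop}\label{rigid}
If \eqref{H1} holds and $D\le D_0(\chi,\theta)$, every limit solution is a translate of the minimal wave.
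\end{prop}

\begin{proof}
Let $D\le1$, and normalize the limit solution as in Proposition \ref{lim}. All constants below depend only on $\chi$ and $\theta$.

\step{Step 1: Integration in time.} At fixed $x$, set
\[
S:=\int_{-\infty}^tw\,dt',\qquad R:=\int_{-\infty}^t\rho\,dt'=S+\chi S_x,\qquad G:=\int_{-\infty}^ta\rho\,dt'.
\]
By \eqref{w}, $S_t-S_{xx}=S-G$. The interface $\Gamma:=\{N=\theta\}$ lies in $\{|z|\le C\}$. Define
\[
\ell_-:=\inf_\Gamma R,\qquad\ell_+:=\sup_\Gamma R,\qquad\e:=\ell_+-\ell_-.
\]
By \eqref{Lb}--\eqref{Lc}, $c\le\ell_\pm\le C$. Our aim is to show that $\e=0$.

At fixed $x$, the function $R$ increases from $0$ to $+\infty$, while $N>\theta$ for very negative $t$ and $N<\theta$ for large $t$. Hence $a=0$ where $R<\ell_-$, and $a=1$ where $R>\ell_+$. It follows that
\begin{equation}\label{G}
(R-\ell_+)_+\le G\le(R-\ell_-)_+.
\end{equation}
Thus $S$ is a subsolution for $\ell=\ell_+$, and a supersolution for $\ell=\ell_-$, of the scalar equation
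\begin{equation}\label{El}
S_t-S_{xx}=S-(S+\chi S_x-\ell)_+.
\end{equation}
Moreover, $S_{xx}-\chi S_x=w-(R-G)$ is bounded, and $S_x\to0$ as $x\to+\infty$. Hence $|S_x|+|S_{xx}|+|R_x|\le C$.

Let $\Sigma$ be the average of $z\mapsto\int_z^\infty P/\int_0^\infty P$. The same computation, applied to $P(x-\s t)$, shows that
\[
S_\ell(z):=\ell\,\Sigma\big(z+b+(\log\ell)/\ls\big)
\]
solves \eqref{El}. The limit of $S_\ell/h$ at $+\infty$ is positive and independent of $\ell$. By \eqref{La}, we can fix $b=b(\chi)$ so that $S_\ell/S\to1$ as $z\to+\infty$, uniformly in $t$.

\step{Step 2: $S_{\ell_-}\le S\le S_{\ell_+}$.} Let $(\underline S,\overline S,\ell)$ be either $(S,S_{\ell_+},\ell_+)$ or $(S_{\ell_-},S,\ell_-)$. Let $\beta$ be the indicator function of $\{\overline S+\chi\overline S_x>\ell\}$, which equals $1$ on some half-plane $\{z\le z_1\}$. Let $k\ge1$ be the smallest number such that $v:=k\overline S-\underline S\ge0$ on $\{z\ge z_1\}$. Since $(y-\ell)_+\ge\beta(y-\ell)$, with equality for $y=\overline S+\chi\overline S_x$, we have
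\[
v_t-v_{xx}+\chi\beta v_x\ge(1-\beta)v+(k-1)\ell\beta.
\]
By Lemma \ref{MP}(i), $v\ge0$ everywhere.

Suppose that $k>1$. The right-hand side is at least $(k-1)\ell\1_{z\le z_1}$. Duhamel's formula over one unit of time and the Gaussian lower bound show that $\inf v>0$ on every strip $\{z_1\le z\le z_2\}$. On such a strip $\overline S$ is bounded, and $\underline S/\overline S\le(1+k)/2$ for $z\ge z_2$ if $z_2$ is large. Thus $k$ can be decreased, a contradiction.

\step{Step 3: $R$ is within $O(\e)$ of a wave.} Set
\[
Z:=S-S_{\ell_-},\qquad\hat R:=S_{\ell_-}+\chi S_{\ell_-}',\qquad Y:=R-\hat R=Z+\chi Z_x.
\]
Since $|\partial_\ell S_\ell|\le Ce^{-\kappa z}$, Step 2 gives $0\le Z\le C\e e^{-\kappa z}$. By \eqref{G}, $|G-(\hat R-\ell_-)_+|\le|Y|+\e\1_{z\le C}$, so that
\[
|Z_t-Z_{xx}|\le\chi|Z_x|+C\e e^{-\kappa z}.
\]
Interior $W^{2,1}_p$ estimates, with $p>6$, yield
\begin{equation}\label{Y}
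\|Y\|_*\le C\e,\qquad\text{where}\quad\|F\|_*:=\sup_{t,x}e^{\kappa z}\|F(t,\cdot)\|_{C^{1/2}([x-1,x+1])}.
\end{equation}

\step{Step 4: The nutrient.} The function $\hat\rho:=\hat R_t$ is a multiple of a translate of $P$. Let $\hat N(z)$ solve $-\s\hat N'-D\hat N''=-\hat\rho\hat N$ and lie between the subsolution $(1-Ce^{-\kappa z})_+$ and the supersolution $1$. It is increasing, because $(e^{\s z/D}\hat N')'>0$. Set
\[
E:=N-e^{-R},\qquad\hat E:=\hat N-e^{-\hat R}.
\]
Then $E_t-DE_{xx}+\rho E=D(e^{-R})_{xx}$, and the same equation holds with hats. Since $|(e^{-\hat R})''|\le C\hat\rho$, Lemma \ref{MP}(ii) applied to $\pm\hat E-CD$ gives $|\hat E|\le CD$. Hence $|D\hat E''+\s\hat E'|\le CD$, and integration from $-\infty$ gives
\begin{equation}\label{Ehat}
|\hat E|+|\hat E'|\le CD.
\end{equation}

Because $Y_t=\rho-\hat\rho$, the function $d:=E-\hat E+Y\hat E$ satisfies
\[
d_t-Dd_{xx}+\rho d=DF_{xx}+Y(\hat E_t+\rho\hat E),\qquad F:=e^{-R}-e^{-\hat R}-Y\hat E.
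\]
Here $F$ is the product of $Y$ and a bounded function that is Lipschitz in $x$, so $\|F\|_*\le C\e$. Define
\[
d_1(t):=\int_0^\infty D(\partial_{xx}H_{D\tau})*F(t-\tau)\,d\tau.
\]
The kernel has zero mean, and
\[
|F(t-\tau,x-y)-F(t-\tau,x)|\le C\e e^{-\kappa(z+\s\tau)}|y|^{1/2}e^{\kappa|y|}.
\]
Since $\s-2\kappa D\ge1$, we obtain
\[
|d_1|\le C\e e^{-\kappa z}\int_0^\infty\frac{(D\tau)^{1/4}}\tau\,e^{-\kappa(\s-2\kappa D)\tau}d\tau\le CD^{1/4}\e e^{-\kappa z}.
\]
The source in the equation for $d-d_1$ is $Y(\hat E_t+\rho\hat E)-\rho d_1$, which obeys the same bound by \eqref{Y} and \eqref{Ehat}. Also $|d|\le Ce^{-\kappa z}$ by \eqref{Lb}. Lemma \ref{MP}(ii) gives
\begin{equation}\label{d}
|E-\hat E|\le|d|+|Y\hat E|\le CD^{1/4}\e e^{-\kappa z}.
\end{equation}

\step{Step 5: Conclusion.} On $\Gamma$, we have $\hat R(z)=R-Y=\ell_-+O(\e)$. Since $\hat R'\le-c$ for $|z|\le C$, the values of $z$ on $\Gamma$ lie in an interval of length $C\e$. By \eqref{Ehat} and \eqref{d}, the oscillation of $E$ on $\Gamma$ is at most $CD^{1/4}\e$. But $E=\theta-e^{-R}$ on $\Gamma$. Therefore
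\[
c\e\le e^{-\ell_-}-e^{-\ell_+}\le CD^{1/4}\e,
\]
and $\e=0$ if $D$ is small. Then $\rho=\hat\rho$ by \eqref{Y}, and $N=\hat N$ by \eqref{d}. The interface is the line $\{\hat R=\ell_-\}$, where $\hat\rho$ has its corner. Thus $(\rho,N)$ is a wave of speed $\s^*$ with increasing nutrient, and we conclude by \cite[Theorem 3.1]{De}.
\end{proof}

\subsection{From Rigidity to Convergence}

\begin{prop}\label{conv}
Let $D>0$ be arbitrary. Assume \eqref{H1}, and suppose that every limit solution is a translate of the minimal wave. Then the solution converges to the minimal wave. Under \eqref{H2}, it satisfies \eqref{shift} and \eqref{xinf}.
\end{prop}

\begin{proof}
\textit{Step 1: Profile and velocity.} We have $\bar x=m+O(1)$ and $(N^*)'>0$. Hence every subsequential limit of $(\rho,N)(t,\bar x(t)+\cdot)$ equals $(\rho^*,N^*)$. The convergence is uniform on half-lines by \eqref{up}. Since $N_t$ and $N_x$ also converge, the implicit function theorem shows that $\bar x$ is $C^1$ for large $t$, with $\dot{\bar x}=-N_t/N_x\to\s$.

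Now assume \eqref{H2}. We may take the limit solutions along $m_0(t):=\s t+\xi_t$, where $\xi_t:=-r_\chi\log(1+t)$. It suffices to find one number $\alpha$ such that they all satisfy $w(0,z)=\alpha h(z)+O(e^{-z})$ for $z>0$. Indeed, the shift is then determined by $\alpha^*e^{\ls x_\infty}=\alpha$. By \eqref{log} and \eqref{fin},
\begin{equation}\label{sink}
0\le a\rho\le C\1_{x\le m_0(t)+C}\qquad\text{for all }t\ge0.
\end{equation}

\step{Step 2: The case $\chi>1$.} In Duhamel's formula for \eqref{w}, the loss term contributes $O(e^{-z})$, as for $I$ in the proof of Proposition \ref{lim}. By \eqref{M}, $e^t(H_t*w\ini)(\s t+z)\to Mh(z)$. Thus $\alpha=M$, while $\alpha^*=A\chi^2/(\chi^2-1)$.

\step{Step 3: The case $\chi\le1$.} The function $v(t,\xi):=e^\xi w(t,2t+\xi)$ solves $v_t=v_{\xi\xi}-g$, with $0\le g\le Ce^\xi\1_{\xi\le\xi_t+C}$. Fix $z>0$. For large $T$, write
\[
\zeta=\xi-\xi_T,\qquad k(\tau,\zeta):=H_\tau(z-\zeta)-H_\tau(z+\zeta),
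\]
and let $\Pi$ be the signed measure $\delta_0(dt)\,v\ini\,d\xi-g\,dt\,d\xi$. Duhamel's formula gives
\begin{equation}\label{odd}
e^zw(T,m_0(T)+z)-e^{-z}w(T,m_0(T)-z)=e^{-\xi_T}\int_{t<T}k(T-t,\zeta)\,d\Pi.
\end{equation}
Since $\int_0^\infty|k|\,d\tau\le|\zeta|$, the times $t\in(T/2,T)$ contribute at most $C\int_{-\infty}^C|\zeta|e^\zeta d\zeta$, uniformly in $z$ and $T$. Let $J_T$ be the contribution of $t\le T/2$. It remains to show that $J_T\to\alpha z$. For $t\le T/2$, we have $k(T-t,\zeta)=z\zeta\Theta/(2\sqrt\pi\,T^{3/2})$, where
\[
\Theta:=\Big(1-\frac tT\Big)^{-3/2}e^{-\frac{z^2+\zeta^2}{4(T-t)}}\,\frac{\sinh y}y\in[0,2^{3/2}],\qquad y:=\frac{z\zeta}{2(T-t)}.
\]

If $\chi=1$, the part of $J_T$ due to $g$ is therefore $O(T^{-1/2}\log T)$. The other part is
\[
\sqrt{1+T}\int_{\xi_T-z}^{\xi_T+z}H_T*(e^x\rho\ini)\,d\xi\longrightarrow\frac{Mz}{\sqrt\pi}.
\]
Thus $\alpha=M/\sqrt\pi$, while $\alpha^*=A$.

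If $\chi<1$, then $\int(1+|\xi|+t^{1/4})\,d|\Pi|<\infty$. Set $\Theta=0$ for $t>T/2$. We have $|\Theta-1|\le C_z((1+t+\zeta^2)/T)^{1/4}$, so that $|\xi_T|\int|\Theta-1|\,d|\Pi|\to0$. By dominated convergence,
\[
J_T=\frac z{2\sqrt\pi}\Big(\int\xi\,d\Pi+|\xi_T|\int d\Pi\Big)+o(1).
\]
Since the left-hand side of \eqref{odd} is bounded in $T$, necessarily $\int d\Pi=0$. Hence $\alpha=\frac1{2\sqrt\pi}\int\xi\,d\Pi$.
\end{proof}

\section{Stability of the Minimal Wave for Every Diffusivity}\label{S5}

\begin{thm}[Nonlinear stability]\label{T3}
Let $\chi,D>0$ and $\theta\in(0,1)$. There are $\delta_0,C>0$ with the following property. If $\delta\le\delta_0$, $|\rho\ini-\rho^*|\le\delta\rho^*$ and $|N\ini-N^*|\le\delta$, then for all $t\ge0$,
\[
|\bar x(t)-\s^*t|+\|N(t,\s^*t+\cdot)-N^*\|_\infty\le C\delta,\qquad\|\rho(t,\s^*t+\cdot)-\rho^*\|_\infty\le C\sqrt\delta.
\]
Moreover, the solution converges to the minimal wave.
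\end{thm}

We work in the variables $(t,z)$, with $z=x-\s t$. The perturbations $W:=w-w^*$ and $n:=N-N^*$ solve
\begin{equation}\label{pert}
\begin{aligned}
W_t-L_1W&=-g,\qquad g:=(a-\1_{z\le0})\rho,\\
n_t-L_2n&=-N^*(W+\chi W_z)-(\rho-\rho^*)n,
\end{aligned}
\end{equation}
where
\[
L_1:=\partial_{zz}+(\s-\chi\1_{z\le0})\partial_z+\1_{z>0},\qquad L_2:=D\partial_{zz}+\s\partial_z-\rho^*.
\]
For small $n$, the source $g$ is nearly a Dirac mass at $0$. We shall derive a Volterra equation for its weight.

\subsection{The Linearized Problem}

Let $p(\tau,z,z')$ be the kernel of $e^{\tau L_1}$. There is $\gamma\in(0,\frac12]$ such that, for $\eta\le1$,
\begin{equation}\label{ker}
\begin{gathered}
\int_0^\infty p(\tau,z,0)\,d\tau\le Cw^*(z),\\
\int_0^\infty\sup_{|z'|\le\eta}|p(\tau,z,z')-p(\tau,z,0)|\,d\tau\le C\eta^\gamma w^*(z).
\end{gathered}
\end{equation}
The first bound holds because $\ls\min\{1,e^{-z/\ls}\}$ is a positive solution of $-L_1W=\delta_0$. For the second, $p$ solves the adjoint equation in $(\tau,z')$. By the H\"older, Harnack and Gaussian estimates, the integrand is at most $C\eta^\gamma p(\tau+1,z,0)$ for $\tau\ge1$, and at most $C\eta^\gamma\tau^{-(1+\gamma)/2}e^{-z^2/C}$ for $\tau\le1$.

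Next, for solutions with zero initial data,
\begin{equation}\label{lin2}
n_t-L_2n=g_0+\partial_zg_1,\quad|g_0|,|g_1|\le w^*\quad\Longrightarrow\quad\sup_t\|n(t)\|_{C^{1/2}(\R)}\le C.
\end{equation}
To see this, first replace $\rho^*$ in $L_2$ by a large constant. Since $\log w^*$ is Lipschitz, the explicit kernel gives a solution that is $O(w^*)$ and bounded in $C^{1/2}$. The remainder has a source $O(w^*)$. It is bounded because $-L_2\min\{1,e^{-\kappa z}\}\ge cw^*$, and is then bounded in $C^{1/2}$ by parabolic regularity.

Given a bounded function $j(t)$, define $W^j$ and $n^j$, with zero initial data, by
\[
W^j_t-L_1W^j=-j\delta_0,\qquad n^j_t-L_2n^j=-N^*(W^j+\chi W^j_z).
\]
By \eqref{ker} and \eqref{lin2}, $\|n^j(t)\|_{C^{1/2}}\le C\|j\|_\infty$. We can write $n^j(\cdot,0)=K*j$. The kernel $K$ is locally integrable, since $\|p_z(\tau,\cdot,0)\|_{L^1}\le C\tau^{-1/2}$ for bounded $\tau$. As convolution with $K$ is bounded on $L^\infty$, we have $K\in L^1(\R_+)$. Let $\widetilde K$ be its Laplace transform, and set $N_1:=(N^*)'(0)>0$.

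\begin{lemma}[Absence of unstable and neutral modes]\label{spec}
If $\Re s\ge0$, then $N_1+A\widetilde K(s)\ne0$.
\end{lemma}

The proof is given in Section \ref{S53}. The Paley--Wiener theorem \cite[Chapter 2]{GLS} states that an integrable kernel satisfying this condition has an integrable resolvent. Consequently, for bounded $j$,
\begin{equation}\label{PW}
\|j\|_\infty\le C\|N_1j+AK*j\|_\infty,
\end{equation}
both on $[0,T]$, with $C$ independent of $T$, and on $\R$.

\subsection{Proof of Theorem \ref{T3}}

\step{Step 1: Preliminary bounds.} Suppose that $\e:=\sup_{t\le T}\|n(t)\|_\infty$ is small. Then $g$ is supported in $\{|z|\le C_1\e\}$. For the linear equation \eqref{w}, $w^*(z+C_1\e)$ is a supersolution and $w^*(z-C_1\e)$ is a subsolution. Both equal $(1+O(\e))w^*$, so that
\[
|W|\le C(\delta+\e)w^*.
\]
In particular $\rho\le C$, $\|g(t)\|_{L^1}\le C\e$ and $\|g(t)\|_{L^2}\le C\e^{1/2}$. We now estimate $W_z/w^*$ by Duhamel's formula for the heat equation on unit time intervals. Using $|W_z(0)|\le C\delta w^*$, $\|H_\tau'\|_{L^2}=C\tau^{-3/4}$ and Gr\"onwall's lemma, we get
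\begin{equation}\label{rho}
|\rho-\rho^*|=|W+\chi W_z|\le C(\delta+\e^{1/2})w^*.
\end{equation}

\step{Step 2: The Volterra equation.} Set $j(t):=\int g\,dz=O(\e)$ and $\omega:=\delta+\e^{1+\gamma}$. The free evolutions of $W(0)$ and $n(0)$ are bounded by $\delta w^*$ and $\delta$. By \eqref{ker}, $|W-W^j|\le C\omega w^*$. Then \eqref{pert}, \eqref{lin2} and \eqref{rho} give $|n-n^j|\le C\omega$. Since $\|n^j(t)\|_{C^{1/2}}\le C\e$, we obtain
\[
N(t,z)-\theta=N_1z+(K*j)(t)+O(\omega)\qquad\text{for }|z|\le C_1\e.
\]
Therefore $\int(a-\1_{z\le0})\,dz=-(K*j)/N_1+O(\omega)$. By \eqref{rho}, this integral also equals $j/A+O(\omega)$. Hence $\|j\|_\infty\le C\omega$ by \eqref{PW}, and
\begin{equation}\label{close}
\e\le\sup|n^j|+C\omega\le C(\delta+\e^{1+\gamma}).
\end{equation}
The number $\e$ is continuous in $T$, because the source in the equation for $n$ is bounded, and $\e\le\delta$ at $T=0$. For small $\delta$, \eqref{close} thus gives $\e\le C\delta$ for all $T$. This proves the stated bounds.

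\step{Step 3: Convergence.} The data satisfy \eqref{H1}, and we may take the limit solutions along $\s t$. Each of them satisfies $|n|\le C\delta$ and $|W|\le C\delta w^*$. By Proposition \ref{lim}, $w=\alpha h+O(e^{-z})$, and necessarily $\alpha=\alpha^*+O(\delta)$. A translation of size $O(\delta)$ makes $\alpha=\alpha^*$. We then have $\e:=\sup_{\R^2}|n|\le C\delta$ and
\[
|W|\le C\min\{1,e^{-z}\},\qquad|n|\le C\min\{1,e^{-\kappa z}\}.
\]
These majorants are supersolutions for $L_1$ and $L_2$. Under the two semigroups they decrease to bounded stationary solutions, which are multiples of $w^*$ and $N^*$. The behavior at $+\infty$ forces both limits to vanish.

Duhamel's formulas for \eqref{pert} therefore hold from $t=-\infty$, with no free terms. In particular $|W|\le C\e w^*$ by \eqref{ker}, and Steps 1 and 2 apply on $\R$ with $\delta=0$. They give $\e\le C\e^{1+\gamma}$, so $\e=0$ and $W=0$. Proposition \ref{conv} concludes the proof.\qed

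\subsection{Proof of Lemma \ref{spec}}\label{S53}

By conjugation, we may assume that $\operatorname{Im}s\ge0$. We use the closed convex set
\[
\mathcal H:=\{\zeta\in\mathbb C:\ \Re\zeta>0,\ \Re(\zeta^2)\ge1\}.
\]
Since $\sqrt{(1+y_1^2)(1+y_2^2)}\ge1+|y_1y_2|$, it satisfies
\begin{equation}\label{Lor}
\Re(\zeta_1\zeta_2)\ge1\qquad\text{for }\zeta_1,\zeta_2\in\mathcal H.
\end{equation}

\step{Step 1: Computation of $\widetilde K$.} Set $a_1=(\s-\chi)/2$, $a_2=\sqrt{\s^2/4-1}$, and
\[
\nu=-a_1+\sqrt{s+a_1^2},\qquad\mu=\frac\s2+\sqrt{s+a_2^2}.
\]
The solution of $(s-L_1)\phi=\delta_0$ is $(e^{\nu z}\1_{z\le0}+e^{-\mu z}\1_{z>0})/(\mu+\nu)$. Since $(\mu+\nu)(\nu+\s-\mu)=1+\chi\nu$, we find
\[
\phi+\chi\phi'=qe^{\nu z}\1_{z\le0}+(q-\chi)e^{-\mu z}\1_{z>0},\qquad q:=\nu+\s-\mu.
\]
Using $a_1-a_2=\ls-\chi/2$, we can write
\begin{equation}\label{q}
q=\frac\chi2+\frac{\ls-\chi/2}\zeta,\qquad\zeta:=\frac{\sqrt{s+a_1^2}+\sqrt{s+a_2^2}}{a_1+a_2}\in\mathcal H.
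\end{equation}
The inclusion follows from convexity if $a_2>0$, and by a limit if $a_2=0$.

The potential $V:=\s^2/(4D)+\rho^*$ is positive, nonincreasing, and constant on $\R_-$. Let $\varphi_s$ solve $D\varphi''=(s+V)\varphi$ on each half-line and decay at $\pm\infty$, with $\varphi_s(0)=1$. Set
\[
k_s:=\varphi_s'(0^-)=\sqrt{(s+V(0))/D},\qquad l_s:=-\varphi_s'(0^+),\qquad B_s:=D(k_s+l_s).
\]
Then $(s-L_2)n=F$ implies $B_sn(0)=\int\varphi_se^{\s z/2D}F$. The function $\Psi:=e^{\s z/2D}N^*$ solves $D\Psi''=V\Psi$ and equals $\theta e^{k_0z}$ on $\R_-$. We obtain, first for $\Re s>0$ and then by continuity for $\Re s\ge0$,
\begin{equation}\label{disp}
B_s(N_1+A\widetilde K(s))=N_1B_s+A(q-\chi)I_s+\frac{A\theta q}{k_s+k_0+\nu},
\end{equation}
where $I_s:=\int_0^\infty\varphi_s\Psi e^{-\mu z}dz$.

\step{Step 2: $B_s/B_0\in\mathcal H$ and $A|I_s|\le\ls N_1B_0$.} By Kato's inequality, $D|\varphi_s|''\ge V|\varphi_s|$ on $\R_+$. Hence $|\varphi_s|\le\varphi_0$ there, and $\Re l_s\ge l_0>0$. Multiplying the equation by $2\varphi_s'$ and integrating gives
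\[
Dl_s^2=s+V(0)+\int_0^\infty V'\varphi_s^2\,dz.
\]
Since $V'\le0$, we get $\Re(l_s^2)\ge l_0^2$. Thus $l_s/l_0$ and $k_s/k_0$ lie in $\mathcal H$, and so does their convex combination $B_s/B_0$.

Next, $-L_2(N^*)'=A|P'|N^*$, so that
\[
N_1B_0=A\int_0^\infty\varphi_0\Psi|P'|\,dz.
\]
If $\chi\ge1$, then $|P'|=\chi e^{-\chi z}$ and $\Re\mu\ge\chi$, which gives the bound on $I_s$. If $\chi<1$, then $|P'|=(1+(1-\chi)(z-1))e^{-z}$ and $\Re\mu\ge1$. On $\R_+$, the product $\varphi_0\Psi$ is proportional to the diagonal of the Green function of $-D\partial_{zz}+V$. It is nondecreasing because $V$ is nonincreasing. Hence $\int_0^\infty\varphi_0\Psi\,(z-1)e^{-z}dz\ge0$, and the bound follows again.

\step{Step 3: Conclusion.} After division by $N_1B_0$, the right-hand side of \eqref{disp} becomes
\[
\Phi=b+\ls(q-\chi)\tau+qX,\qquad b\in\mathcal H,\quad|\tau|\le1,\quad\arg X\in(-\tfrac\pi2,0].
\]

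If $\chi>\sqrt2$, then $-\chi/2<\ls-\chi/2<0$. Since $|\zeta|\ge1$ and $\operatorname{Im}\zeta\ge0$, \eqref{q} gives $\arg q\in[0,\frac\pi2)$ and $\ls|q-\chi|<1$. Hence $\Re\Phi>0$.

If $\chi\le\sqrt2$, write $q_1:=\ls q=c_1+\eta$, where $c_1=\ls\chi/2\in(0,\frac12]$ and $\eta=c_2/\zeta$ with $c_2\in[0,1]$. Then $\ls(q-\chi)=\eta-c_1$. Since $\zeta\in\mathcal H$, we have $\Re\eta\ge0$ and $\Re(\eta^2)\ge|\eta|^4$. Therefore
\[
|q_1|^2|\eta-c_1|^2=|\eta^2-c_1^2|^2\le|\eta|^4+c_1^4\le\Re(\eta^2)+c_1^2\le\Re(q_1^2).
\]
Applying \eqref{Lor} to $b$ and $\overline{q_1}/\sqrt{\Re(q_1^2)}$, we get $\Re(b\,\overline{q_1})\ge|q_1||\eta-c_1|$. It follows that
\[
\Re(\Phi\,\overline{q_1})\ge\ls|q|^2\Re X>0.
\]
In both cases $\Phi\ne0$.\qed

\end{document}
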